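\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Crossover from Griffiths to exponential extinction\\
for a contact process on slowly varying random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spreading from a seed is analyzed rigorously on a lattice of good and
bad sites whose qualities are redrawn at a small rate $f$. Throughout
the phase where the frozen system has a finite correlation length, the
survival probability obeys $-\ln S(t)\asymp(1+ft)\ln\min(t,1/f)$,
uniformly in $f$ and $t$. The Griffiths power law therefore turns into
exponential decay with a rate of order $f\ln(1/f)$, whose coefficient
is bounded from below explicitly by the Griffiths exponent. In the
surviving trials the population forms a single localized patch. Its
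size grows as $\ln t$ and saturates at order $\ln(1/f)$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The contact process (CP) of Harris \cite{h74} is a basic lattice model
of a population threatened by extinction. On a homogeneous lattice it
has a critical ratio $\lambda_c$ of birth to death rates, below which
the survival probability decays exponentially \cite{bg}.

Frozen disorder changes this picture. Noest \cite{n88} argued that
rare favorable regions produce power law decay, in analogy with the
Griffiths phase of magnets \cite{g69}, and simulations support this
\cite{md96,vfm}. Rigorous work has provided conditions for survival and
extinction \cite{bds,k94}, and power law lower bounds on the lifetime
of finite diluted systems \cite{d24}.

Szab\'o, Gergely, and Oborny \cite{sgo} simulated a CP on two types of
sites that are redrawn at a rate $f$. In the subcritical region at
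$f=0$ they observed power law decay and a localized patch whose
population grows logarithmically. At $f=0.01$ they observed
exponential decay. They did not determine how the two regimes are
connected.

Evolving backgrounds have since been treated rigorously. The results
include comparisons with homogeneous systems \cite{b07}, extinction at
criticality and complete convergence \cite{sw,r08,ss}, and convergence
to the frozen process as $f\to0$ on bounded time intervals \cite{bhr}.
The closest results concern dynamical bond percolation. There the CP
dies out for slow updates below the percolation threshold
\cite{lr,huvv}, although a large enough birth rate can save it at any
fixed speed \cite{dm26}. As far as we know, these works do not
identify the order of the decay rate as $f\to0$, or the size of the
surviving population.

In the present paper we determine both, for the model of
Ref.~\cite{sgo} in any dimension. With $\ell=\ln\min(t,1/f)$, we prove
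that the survival probability $S$ and the mean population $N$ satisfy
\[
-\ln S(t)\asymp(1+ft)\,\ell ,\qquad N(t)/S(t)\asymp\ell ,
\]
where $\asymp$ means that the ratio lies between two positive constants
independent of $f$ and $t$. The only subcriticality assumption is a
finite spatial correlation length of the frozen system. We verify it
whenever the bad sites are subcritical and the good ones are
sufficiently rare. The main tools are hypercontractivity of the
background \cite{gr,dsc} and the decision tree inequality of O'Donnell,
Saks, Schramm, and Servedio \cite{osss}. The latter is used in the
spirit of Refs.~\cite{drt,hu}.

\section{THE MODEL}

The sites are the points of $\mathbb Z^D$, $D\ge1$, and $|x|$ is the
maximum norm. A site is good [$g(x)=1$] or bad [$g(x)=0$]. Initially
the types are independent, and good with probability $P\in(0,1)$. Each
type is redrawn from the same law at rate $f\ge0$, so the product law
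$\nu$ of the types is stationary. An individual at $x$ dies at rate
$d_{g(x)}$. An empty site $x$ is colonized from each occupied neighbor
at rate $b_{g(x)}/2D$. We always assume
\[
0\le b_0\le b_1,\qquad 0<d_1\le d_0<\infty,\qquad b_1/d_1>\lambda_c .
\]

Let $\xi_t$ be the occupied set, with $\xi_0=\{0\}$, and let
$n(t)=|\xi_t|$. Averaging over both the dynamics and the background,
define
\[
S(t)=\Pb(n(t)>0),\qquad N(t)=\Eb\, n(t),\qquad
R^2(t)=\frac1{N(t)}\sum_x|x|^2\,\Pb(x\in\xi_t).
\]
We also use the return probability $r(t)=\Pb(0\in\xi_t)$, and the range
$\rho$, the largest distance from the origin ever reached.

Let $\tau_\Lambda$ be the extinction time of the all-good CP confined
to a finite set $\Lambda$ and started from full occupancy. Since the
good sites are supercritical, it is known \cite{ds88,mo} that along
growing cubes
\begin{equation}
a=\liminf|\Lambda|^{-1}\ln\Eb\tau_\Lambda>0 .
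\label{a}
\end{equation}

For $s\ge0$, let $\Pb_s$ denote the \emph{frozen} model in which the
birth rates and the odds $P/(1-P)$ are multiplied by $e^s$, and the
death rates by $e^{-s}$. Its observables carry the subscript $s$. The
phase of finite correlation length is defined by the following
condition.

\medskip\noindent
{\bf (F)} For some $\varepsilon,c,C>0$ and all $L$, we have
$\Pb_{2\varepsilon}(\rho\ge L)\le Ce^{-cL}$.

\medskip\noindent
This condition says nothing about decay in time or about $f>0$. Below,
$c$ and $C$ are positive constants that may change from line to line.
They depend on $D$, $P$, the four rates, and the constants in (F), but
not on $f$ or on time.

\section{ANALYSIS OF SPREADING}

We use the graphical representation \cite{li}. Each site $x$ carries
independent Poisson processes of the following marks:
\begin{itemize}
\item deaths at rate $d_1$, and further deaths at rate $d_0-d_1$ that
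act only while $x$ is bad;
\item arrows into $x$ from each neighbor at rate $b_0/2D$, and further
arrows at rate $(b_1-b_0)/2D$ that act only while $x$ is good;
\item redrawings at rate $f$, each carrying an independent new type.
\end{itemize}
An open path moves forward in time, jumps along acting arrows, and
avoids acting deaths. Thus $y\in\xi_t$ when an open path leads from
$(0,0)$ to $(y,t)$. The \emph{dual} of $(y,t)$ is the set of points
from which an open path leads to $(y,t)$. It \emph{touches} $x$ if it
contains a point $(x,u)$.

Three elementary facts will be used repeatedly. First, $k$ individuals
die out in unit time with probability at least $q^k$, whatever the
background, where $q=(1-e^{-d_1})e^{-b_1}$. Indeed, it suffices that
each receives a death mark of the first kind and emits no arrow. We
decrease $q$ so that this also holds under $\Pb_s$ for
$s\le2\varepsilon$.

Second, let $\mathcal A(y,u)$ be the event that a chain of arrows,
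acting or not, leads from $0$ to $y$ during $[0,u]$. It is independent
of the background. The mean number of $k$-step chains is
$(b_1u)^k/k!$, so for $u\ge1$
\begin{equation}
\Pb(\mathcal A(y,u))\le e^{-|y|}\ \ (|y|\ge Cu),\qquad
\sum_y\Pb(\mathcal A(y,u))^{1/4}\le Cu^D .
\label{cone}
\end{equation}

Third, connections are favored by arrows and by good types and
redrawings, and hindered by deaths and bad redrawings. The Harris--FKG
inequality \cite{lp} and stationarity therefore give
\begin{equation}
r(t+u)\ge r(t)r(u),\qquad N(t+u)\ge N(t)r(u),\qquad
\Pb(x\in\xi_t)^2\le r(2t).
\label{fkg}
\end{equation}
The last bound also uses the symmetry $x\to-x$. For large $t$ it
follows that $r(t)\le S(t)\le N(t)\le Ct^{2D}r(2t)^{1/2}+e^{-t^2/2}$.
Hence $r$, $S$, and $N$ have a common decay rate
\[
\gamma(f)=-\lim_{t\to\infty}t^{-1}\ln S(t).
\]

\medskip\noindent
{\bf Lemma 1.} {\it Let $\Lambda$ be a connected set of $V$ sites, and
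let $2V\le U\le\Eb\tau_\Lambda/2$. Then for $k=1,2,\dots$}
\begin{equation}
r(kU)\ge P^V\exp\{-kV[f(1-P)U+C]\}.
\label{ret}
\end{equation}

\noindent{\it Proof.} Restarting from full occupancy gives
$\Pb(\tau_\Lambda>kU)\le\Pb(\tau_\Lambda>U)^k$. Hence
$\Eb\tau_\Lambda\le U/\Pb(\tau_\Lambda\le U)$, and
$\Pb(\tau_\Lambda>U)\ge1/2$. So there are $x,y\in\Lambda$ such that
$(x,0)$ is connected to $(y,U-V)$ inside the all-good set $\Lambda$
with probability at least $1/2V^2$. In the remaining $V$ time units
the path can walk back to $x$ and wait there, with probability at
least $e^{-CV}$. Translate $x$ to the origin and repeat this $k$
times. Independently, $\Lambda$ stays good up to time $kU$ with
probability $P^Ve^{-f(1-P)VkU}$. \hfill$\Box$

\medskip
By Eq.~(\ref{a}), a cube with $V\le C\ln T$ is suitable for $U=T$.
Therefore
\begin{equation}
r(T)\ge T^{-C}\qquad\text{for large $T$ with $fT\le1$.}
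\label{rT}
\end{equation}

The next lemma shows that a long-lived population is seldom small at a
prescribed moment.

\medskip\noindent
{\bf Lemma 2.} {\it Let $f\le1$ and let $T$ be large. Confine the
process to a cube of at most $T^{1/8}$ sites, with arbitrary initial
individuals and types. For $k=\lfloor\ln T/(8\ln q^{-1})\rfloor$,}
\[
\Pb(0<n(T)\le k)\le CT^{-1/4}\,\Pb(n(T)>0)+\exp(-T^{1/10}).
\]

\noindent{\it Proof.} The marks in the cube arrive at a constant total
rate $Q\le CT^{1/8}$, and their sequence is independent of their
times. Thus $\Pb(n(u)>0)=\Eb\,\phi(\Pi_{Qu})$, where $\Pi_{Qu}$ is
Poisson with mean $Qu$, and $\phi$ takes values in $[0,1]$ and does not
depend on $u$. The ratio of the Poisson weights of $i$ at times $T+1$
and $T$ is $e^{-Q}(1+1/T)^i$. It is at least $1-CT^{-3/8}$ for
$i\ge QT-(QT)^{1/2}T^{1/16}$. The smaller values of $i$ have
probability at most $\exp(-T^{1/8}/2)$. Hence
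\[
\Pb(n(T)>0)-\Pb(n(T+1)>0)\le CT^{-3/8}\,\Pb(n(T)>0)+\exp(-T^{1/8}/2).
\]
The left side is at least $q^k\Pb(0<n(T)\le k)$, and
$q^{-k}\le T^{1/8}$. \hfill$\Box$

\medskip
Finally, we recall the two-function inequality of Ref.~\cite{osss}. Let
$F$ and $G$ be indicator functions of countably many independent
variables $\omega_i$. Suppose that $F$ is computed by an algorithm that
reads the variables one by one and stops almost surely. Let $\delta_i$
be the probability that it reads $\omega_i$, and let $I_i(G)$ be the
probability that resampling $\omega_i$ changes $G$. Then
\begin{equation}
\Cov(F,G)\le\sum_i\delta_i\,I_i(G).
\label{osss}
\end{equation}
To see this, replace the variables that are read, one after another, by
independent copies. Given the answers so far, the modified
configuration always has the original law. The final configuration is
therefore independent of $F(\omega)$, so the covariance is at most the
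mean number of replacements that change $G$. This mean is the right
side.

\section{RESULTS FOR FROZEN BACKGROUND}

We first show that (F) covers the natural subcritical regimes.

\medskip\noindent
{\bf Proposition 1.} {\it Condition (F) holds if $b_0=0$ and $P$ is
below the site percolation threshold. It also holds if
$b_0/d_0<\lambda_c$ and $P$ is below a positive threshold depending on
the rates.}

\medskip
The second case includes the rates $b_0/d_0=1$ and $b_1/d_1=4$ of
Ref.~\cite{sgo}, because $4/3\le\lambda_c\le3.884$ for $D=2$
\cite{li,l95}.

\medskip\noindent{\it Proof.} Both hypotheses are stable under a small
change of the parameters, so it suffices to bound $\Pb_0(\rho\ge L)$.
The first case follows from the exponential decay of subcritical
percolation clusters \cite{ab}. For the second we make three successive
comparisons.

\emph{Clouds.} A cloud started at $y$ has a head, which stays at $y$
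for an exponential time of rate $d_1$. While it lives, the head starts
independent all-bad CPs from each neighbor of $y$ at rate $b_0/2D$. Let
$\Theta$ be the duration of the cloud, and let $y+A$ be the set of
sites within distance $1$ of those it ever occupies. For a subcritical
homogeneous CP, $\int n(u)\,du$ has an exponential tail \cite{bg}. So
do its duration and its number of births. Hence
$\Eb e^{\kappa\Theta+2\kappa|A|}<\infty$ for some $\kappa>0$.

Start a cloud at the origin. Let each good site start new independent
clouds at rate $b_1$ whenever it or a neighbor is occupied by a cloud.
This system dominates ours. Indeed, let the seed and every individual
on a good site be the head of its own cloud, and assign every other
individual to one all-bad CP that contains it. Deaths, and births onto
bad sites, are read from the assigned head or CP (a seed on a bad site
may die earlier than its head). Births onto good sites use separate
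clocks and start new clouds.

\emph{Patches.} Put $w(A)=b_1\Eb[e^{\kappa\Theta};A]$, where the
expectation is restricted to clouds of shape $A$. Consider a system in
which every good site $y$ covered by a patch creates patches $y+A$ at
rate $w(A)$, and each patch disappears at rate $\kappa$. To realize it,
propose clouds at $b_1e^{\kappa\Theta}$ times their probability law,
and give each an independent exponential lifetime of rate $\kappa$.
The proposals whose lifetime exceeds $\Theta$ arrive at rate $b_1$ and
have the true law of a cloud. Thus patches dominate clouds. The same
argument for the first cloud shows that the initial patch $A$ is to be
given the weight $w(A)/b_1$.

\emph{Trees.} Now organize the patches into a tree, rooted at the
initial patch. A patch may disappear, at rate $\kappa$, only when it
has no children. A similar rule was used for the CP on trees in
Ref.~\cite{bnns}. Each patch acquires a child $y+A$ at rate $w(A)$ for
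every good site $y$ that it covers, with one restriction: all present
patches created at $y$, other than the root, must have the same parent.
That parent covers $y$ and cannot disappear before them. So every
covered good site still creates each shape at rate at least $w(A)$,
and the tree system dominates the patch system. Only good sites with
$|y|\le L$ need to create patches, which excludes explosion.

Until the root disappears, the tree system is a reversible Markov
chain. Detailed balance for adding and removing a leaf holds with
\[
\pi(\mathcal T)=|\mathrm{Aut}\,\mathcal T|^{-1}
\prod_{v\ne\text{root}}\frac{w(A_v)}{\kappa},
\]
where the first factor accounts for identical siblings. By
reversibility, the mean time spent in $\mathcal T$ is at most
$\pi(\mathcal T)$ times that spent in the bare root, which is at most
$1/\kappa$. A patch that reaches distance $L$ stays for a mean time at
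least $1/\kappa$. So, for a given background and root, the probability
of reaching distance $L$ is at most the sum of $\pi(\mathcal T)$ over
the trees that reach it. All these trees have $\sum_v|A_v|\ge L$.

Insert the factor $\exp[\kappa(\sum_v|A_v|-L)]$ and average over the
background. Each pair formed by a parent and a site where it has
children contributes a factor $P$, because the restriction makes these
sites distinct. Dropping the restriction can now only increase the
sum. Let $z_k$ be the total weight of the trees with at most $k$
generations, with the factor $w/\kappa$ included also for the root.
Then $z_0=0$ and
\[
z_{k+1}\le\kappa^{-1}\sum_Aw(A)\,e^{\kappa|A|}
\,[1+P(e^{z_k}-1)]^{|A|}.
\]
Let $z_*=\kappa^{-1}\sum_Aw(A)e^{2\kappa|A|}<\infty$. If
$1+P(e^{z_*}-1)\le e^\kappa$, induction gives $z_k\le z_*$. Thus
$\Pb_0(\rho\ge L)\le(\kappa z_*/b_1)e^{-\kappa L}$. \hfill$\Box$

\medskip
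From now on we assume (F). The following frozen estimates are the input
for the next section. Let $J_T(x)$ be the event that an open path
contained in the time interval $[0,T]$ leads from site $0$ to site
$x$.

\medskip\noindent
{\bf Proposition 2.} {\it For $T\ge1$,
\begin{equation}
\Pb_{2\varepsilon}(J_T(x))\le CTe^{-c|x|},\qquad
N_{2\varepsilon}(T)\le Ce^{-c(\ln T)^{1/D}},\qquad
S_\varepsilon(T)\le CT^{-c}.
\label{frozen}
\end{equation}
Moreover, there is a $\beta>0$ with the following property. For any
sets $A,B$ and any time $u$, the number $X$ of sites of $B$ occupied at
time $u$ by the process started from $A$ satisfies}
\begin{equation}
\Pb_\varepsilon(X\ge k)\le\exp[-\beta(k-\Eb_{2\varepsilon}X)].
\label{tail}
\end{equation}

\noindent{\it Proof.} For $x\ne0$, a path realizing $J_T(x)$ leaves $0$
by an arrow and then travels a distance at least $|x|-1$. The mean
number of arrows leaving $0$ is at most $CT$, so (F) gives the first
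bound.

Survival up to time $T$ within distance $L$ has probability at most
$\exp[-\lfloor T\rfloor q^{(2L+1)^D}]$. Taking $L=c(\ln T)^{1/D}$ and
using (F), we get $S_{2\varepsilon}(T)\le Ce^{-c(\ln T)^{1/D}}$. Since
$n\le(2\rho+1)^D$, the Cauchy--Schwarz inequality gives the second
bound. It also shows that $N_{2\varepsilon}$ is bounded at all times.

Let $\chi$ be the mean number of sites touched by the dual of a point
under $\Pb_{2\varepsilon}$, with no limit on time. The dual lasts
longer than $T$ with probability at most $N_{2\varepsilon}(T)$. It
touches a site at displacement $x$ within time $T$ with probability at
most $CTe^{-c|x|}$. Choosing $T=e^{c|x|/2}$ gives
$\chi\le C\sum_xe^{-c|x|^{1/D}}<\infty$.

To prove Eq.~(\ref{tail}), work in a finite cube under $\Pb_s$ with
$\varepsilon\le s\le2\varepsilon$, and put $G=1\{X\ge k\}$. As
variables take the types and the marks at each site in time cells of
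length $\Delta$. Call a mark pivotal if deleting it changes $G$, and a
type pivotal if reversing it changes $G$. With $P_s$ the density of
good sites, Russo's formula \cite{lp} reads
\[
\frac{d}{ds}\Eb_sG=\Eb_s\#\{\text{pivotal marks}\}
+P_s(1-P_s)\,\Eb_s\#\{\text{pivotal types}\}.
\]
For a type, $I_i$ is $2P_s(1-P_s)$ times the probability that it is
pivotal. For a cell, $I_i$ is at most twice the probability that
emptying the cell changes $G$. This is at most twice the mean number of
pivotal marks in the cell, plus $O(\Delta^2)$. Hence
$\sum_iI_i(G)\le2\,d\Eb_sG/ds+O(\Delta)$.

Decide whether $y\in B$ is occupied at time $u$ by following its dual
and reading all variables of each touched site. The probabilities of
reading a given variable, summed over $y$, are at most $\chi$. Summing
Eq.~(\ref{osss}) over $y$ and letting $\Delta\to0$, we obtain
\[
(k-\Eb_{2\varepsilon}X)\,\Eb_sG\le\Cov_s(X,G)
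\le2\chi\,\frac{d}{ds}\Eb_sG .
\]
Integrate over $s$ and let the cube grow. This proves
Eq.~(\ref{tail}) with $\beta=\varepsilon/2\chi$.

Finally, let $k=\lfloor\ln T/(2\ln q^{-1})\rfloor$ and consider the
integer times $j\le T-1$. The probability of surviving up to $T$ with
$n(j)<k$ at half of these times is at most $(1-T^{-1/2})^{T/2-1}$. By
Markov's inequality and Eq.~(\ref{tail}), the probability that
$n(j)\ge k$ at half of them is at most $Ce^{-\beta k}$. This gives the
last bound in Eq.~(\ref{frozen}). \hfill$\Box$

\medskip
We define the Griffiths exponent as
\[
\theta=\lim_{P'\downarrow P}\ \liminf_{t\to\infty}
\frac{-\ln S(t)}{\ln t}\bigg|_{f=0,\ \text{density }P'} .
\]
It is positive by Eq.~(\ref{frozen}) and finite by Eq.~(\ref{rT}).

\section{RESULTS FOR TIME-DEPENDENT BACKGROUND}

Our main result treats frozen and slowly varying backgrounds together.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (F). There are positive constants
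$c,C,f_0,t_0$ such that, for $0\le f\le f_0$, $t\ge t_0$, and
$\ell=\ln\min(t,1/f)$,
\begin{gather}
e^{-C(1+ft)\ell}\le S(t)\le N(t)\le e^{-c(1+ft)\ell},\label{main1}\\
c\ell\le N(t)/S(t)\le C\ell,\label{main2}\\
c\ell^{2/D}\le R^2(t)\le C(1+ft)^2\ell^2.\label{main3}
\end{gather}
Conditioned on survival up to $t$, with probability at least
$1-e^{-c\ell}$, the population lies between $c\ell$ and $C\ell$ and has
diameter at most $C\ell^2$.}

\medskip
The coefficient of the decay rate can be bounded explicitly. Let
\[
\alpha=\frac{1-2P}{\ln[(1-P)/P]}\qquad(\alpha=1/2\text{ for }P=1/2).
\]

\noindent
{\bf Theorem 2.} {\it Assume (F). Then
\begin{equation}
\alpha\theta\le\liminf_{f\to0}\frac{\gamma(f)}{f\ln(1/f)}
\le\limsup_{f\to0}\frac{\gamma(f)}{f\ln(1/f)}\le\frac{1-P}{a}.
\label{rate}
\end{equation}
For $b_0=0$, the ratio of the first two members tends to $1$ as
$P\to0$. Thus the lower bound is asymptotically sharp.}

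\subsection{Decay of the survival probability}

Fix $\eta\in(0,1)$ with $P+\eta\le P_\varepsilon$. Divide $[0,t]$ into
$m=\max(1,\lceil ft/\eta\rceil)$ windows of length $T=t/m$. Then
$fT\le\eta$, and either $m=1$ or $fT\ge\eta/2$. Apart from $T$ being
large, these are the only properties of $(T,m)$ that we use. So every
estimate also holds with the same $T$ and a smaller $m$. Since
$m\asymp1+ft$ and $\ln T\asymp\ell$, we write $\ell=\ln T$ in the
proofs. The lower bound in Eq.~(\ref{main1}) is now immediate from
Eqs.~(\ref{fkg}) and (\ref{rT}).

Within one window, declare a site good if it is good at some moment of
the window. This gives an independent frozen background of density at
most $P+\eta$. Hence \emph{open paths within one window are dominated
by those of $\Pb_\varepsilon$}.

Different windows see correlated backgrounds, and we separate them by
hypercontractivity. The number $\alpha$ is the logarithmic Sobolev
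constant of a single site redrawn at unit rate. Consequently, the
semigroup of the background at time $u$ is a contraction from
$L^2(\nu)$ to $L^{1+\exp(4\alpha fu)}(\nu)$ \cite{gr,dsc}. Apply the
adjoint statement to both halves of a window. For nonnegative functions
$v,v'$ of the types this gives
\begin{equation}
\Eb[v(g_0)v'(g_T)]\le\|v\|_\zeta\|v'\|_\zeta
\qquad\text{if }\zeta\ge1+e^{-2\alpha fT}.
\label{hyper}
\end{equation}
Take such a $\zeta<2$, and put $1/p=1-\zeta/2$. Let $W_k\ge0$ depend on
the marks of the $k$th window and on the types at its beginning. Then
\begin{equation}
\Eb\prod_kW_k\le\prod_k\|W_k\|_p .
\label{dec}
\end{equation}
Indeed, H\"older's inequality and Eq.~(\ref{hyper}) yield
\[
\Eb[v(g_0)W_1v'(g_T)]\le\|W_1\|_p\,
\Eb[v(g_0)^{2/\zeta}v'(g_T)^{2/\zeta}]^{\zeta/2}
\le\|W_1\|_p\|v\|_2\|v'\|_2 .
\]
So the operator $v'\mapsto\Eb[W_1v'(g_T)\,|\,g_0]$ has norm at most
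$\|W_1\|_p$ on $L^2(\nu)$. By the Markov property, the left side of
Eq.~(\ref{dec}) is a matrix element of a product of such operators.
This is the argument behind the checkerboard estimate of
Ref.~\cite{grs}. For Theorem 1 we fix $\zeta=1+e^{-\alpha\eta}$. This
is allowed for $m\ge2$, and Eq.~(\ref{dec}) is trivial for $m=1$.

Put $h(x)=\Pb(x\in\xi_T)^{1/p}$ and $h'(x)=\Pb(J_T(x))^{1/p}$. By the
one-window domination,
$\Pb(x\in\xi_T)\le\min(CT^{-c},Ce^{-c|x|})$. Together with
Eq.~(\ref{frozen}) this gives a $\mu>0$ such that
\begin{equation}
\sum_xh(x)e^{\mu|x|}\le T^{-c},\qquad\sum_xh'(x)e^{\mu|x|}\le T^C .
\label{h}
\end{equation}
Decompose an open path according to its positions at the ends of the
windows. By Eq.~(\ref{dec}), $\Pb(x\in\xi_t)$ is at most the $m$-fold
convolution of $h$. Thus
\begin{equation}
\sum_xe^{\mu|x|}\,\Pb(x\in\xi_t)\le T^{-cm},
\label{weight}
\end{equation}
which completes the proof of Eq.~(\ref{main1}). Since
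$N(t)\ge T^{-Cm}$, the probability distribution
$\Pb(x\in\xi_t)/N(t)$ has mass at most $T^{Cm}e^{-\mu L}$ on
$|x|\ge L$. This proves the upper bound in Eq.~(\ref{main3}).

\medskip\noindent{\it Proof of Theorem 2.} Take $T=\eta/f$ and
$1/p=(1-e^{-2\alpha\eta})/2$. Let $\theta'>0$ be smaller than the lower
limit in the definition of $\theta$ at $P'=P+\eta$. For small $f$,
\[
e^{-\gamma T}\le\sum_xh(x)\le\sum_x\min(T^{-\theta'},Ce^{-c|x|})^{1/p}
\le C\ell^DT^{-\theta'/p},
\]
where $C$ may depend on $\eta$ and $\theta'$. The lower limit in
Eq.~(\ref{rate}) is therefore at least
$\theta'(1-e^{-2\alpha\eta})/2\eta$. Let $\theta'$ increase to its
bound, and then let $\eta\to0$.

For the upper bound use Lemma 1 with $U=f^{-1}\ln(1/f)$. By
Eq.~(\ref{a}) there is a suitable cube with
$V\le[1+o(1)]\ln(1/f)/a$. Then $\gamma\le f(1-P)V+O(f)$.

For the last statement, let $a_*$ be the upper limit of
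$V^{-1}\ln\Eb\tau_\Lambda$ over all connected sets of $V\to\infty$
sites. It satisfies $a\le a_*\le\ln q^{-1}$. Apply Lemma 1 to a
sequence of sets attaining $a_*$, with $f$ chosen so that
$\Eb\tau_\Lambda=2U$. This bounds the lower limit in Eq.~(\ref{rate})
by $(1-P)/a_*$.

Now let $b_0=0$ and $f=0$. Survival up to $t$ requires that either the
seed lives for a time $t/2$, or a good cluster at or next to the origin
sustains the process for a time $t/2$. For a cluster of fewer than
$(1-\delta)\ln t/a_*$ sites, the restart argument of Lemma 1 bounds
this probability by $\exp(-t^{\delta/2})$. Counting lattice animals,
the cluster of a given site has at least $V$ sites with probability at
most $(2DeP)^V$. Hence $\theta\ge\ln[1/(2DeP)]/a_*$. Since
$\alpha\ln(1/P)\to1$, both $\alpha\theta$ and the lower limit tend to
$1/a_*$ as $P\to0$. \hfill$\Box$

\subsection{The view from a surviving individual}

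For $t\gg1/f$, survival is so unlikely that the unconditional estimate
(\ref{tail}) is of no direct use. We show that conditioning distorts
the recent past only by a power of $T$, however large $t$ is.

Let $\Pb^*$ be the law of the system together with a tagged site $y$,
obtained by weighting $\Pb$ with $1\{y\in\xi_t\}/N(t)$ and summing over
$y$. Let $g_u^y$ denote the background at time $u$ as seen from $y$.
Define densities $\Psi_k$ with respect to $\nu$ by
\[
\int\Psi_k\,v\,d\nu=\sum_y\Eb[1\{y\in\xi_{kT}\}\,v(g^y_{kT})].
\]
They exist because each term is at most $\int v\,d\nu$ for $v\ge0$. We
have $\Psi_0=1$ and $\|\Psi_k\|_1=N(kT)$.

\medskip\noindent
{\bf Lemma 3.} {\it For $k<m$ we have $\|\Psi_k\|_2\le T^CN(kT)$.
Moreover, let $E$ be an event that depends only on the last $j\le m$
windows and the types at their beginning, and let $E_y$ be its
translate by $y$. Then}
\begin{equation}
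\Pb^*(E_y)\le T^{Cj}\,\Pb(E)^{1/4}.
\label{transfer}
\end{equation}

\noindent{\it Proof.} The first claim is trivial for $k=0$, so let
$m\ge2$. Every individual at time $(k+1)T$ is joined by arrows to one
at time $kT$, and the arrows are independent of the background. Thus
Eqs.~(\ref{cone}) and (\ref{hyper}) give, for $v\ge0$,
\[
\int\Psi_{k+1}v\,d\nu\le\sum_y\Pb(\mathcal A(y,T))\,
\Eb[\Psi_k(g_0)v(g_T^y)]\le CT^D\|\Psi_k\|_\zeta\|v\|_2 .
\]
By interpolation,
$\|\Psi_k\|_\zeta\le\|\Psi_k\|_1^{1-\vartheta}\|\Psi_k\|_2^\vartheta$
with $\vartheta=2-2/\zeta<1$. Also
$\|\Psi_{k+1}\|_1\ge T^{-C}\|\Psi_k\|_1$, by Eqs.~(\ref{fkg}) and
(\ref{rT}). So the ratios $\omega_k=\|\Psi_k\|_2/\|\Psi_k\|_1$ obey
$\omega_0=1$ and $\omega_{k+1}\le T^C\omega_k^\vartheta$. Hence
$\omega_k\le T^{C/(1-\vartheta)}$.

For the second claim, sum over the ancestor of $y$ at time $t-jT$, and
shift this ancestor to the space-time origin. H\"older's inequality
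with exponents $2,4,4$ gives
\[
N(t)\,\Pb^*(E_y)\le\|\Psi_{m-j}\|_2
\sum_y\Pb(\mathcal A(y,jT))^{1/4}\,\Pb(E)^{1/4}.
\]
Now use Eq.~(\ref{cone}) and $N(t-jT)\le T^{Cj}N(t)$. \hfill$\Box$

\medskip
Lemma 3 controls the neighborhood of the tagged individual. We must
also exclude distant patches that separated from it long ago.

\medskip\noindent
{\bf Lemma 4.} {\it For every $L\ge0$,}
\begin{equation}
\Eb^*\#\{z\in\xi_t:\ |z-y|>L\}\le T^Ce^{-cL/\ell}.
\label{far}
\end{equation}

\noindent{\it Proof.} Number the windows backward, so that window $1$
ends at time $t$. Let $u_k(x)$ be the probability that the dual of
$(0,t)$ touches $x$ in window $k$. By Eq.~(\ref{dec}), $u_k$ is at most
the convolution of $h'$ with $k-1$ copies of $h$. So Eq.~(\ref{h})
yields
\begin{equation}
\sum_xu_k(x)e^{\mu|x|}\le T^Ce^{-k}.
\label{uk}
\end{equation}
Let $M_j$ be the largest distance from $y$ reached by the dual of
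$(y,t)$ in windows $1,\dots,j$, and put $M_{m+1}=M_m$. Equations
(\ref{uk}) and (\ref{transfer}) give
\begin{equation}
\Pb^*(M_j\ge L')\le\min(1,\,T^{Cj}e^{-\mu L'/4}).
\label{M}
\end{equation}

We apply Eq.~(\ref{osss}) to $F_z=1\{z\in\xi_t\}$ and $F_y$. The
variable $(x,j)$ consists of all marks at $x$ in window $j$. The
variable $(x,m+1)$ is the initial type of $x$.

Compute $F_z$ by following the dual of $(z,t)$. When it touches $x$ in
window $k$, read $(x,k)$. Then read $(x,k+1),(x,k+2),\dots$ until a
redrawing or the initial type is found. The event of touching depends
only on the types at the beginning of window $k$ and on later marks.
These are independent of the \emph{times} of the earlier redrawings.
Hence $(x,j)$ is read with a probability $\delta_j(x-z)$ that satisfies
\[
\delta_j(x)\le\sum_{k\le\min(j,m)}u_k(x)\,e^{-fT(j-k-1)_+}.
\]
Either $fT\ge\eta/2$, or $m=1$ and $j\le2$. In both cases
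Eq.~(\ref{uk}) implies
\begin{equation}
\sum_x\delta_j(x)e^{\mu|x|}\le T^Ce^{-c_1j}
\label{reveal}
\end{equation}
for some $c_1>0$.

Resampling $(x,j)$ affects only the site $x$, and only in windows
$1,\dots,j$. It can destroy the connection to $(y,t)$ only if the dual
touches $x$ in one of these windows. The configurations before and
after resampling are exchangeable, so for each displacement $e$
\[
\sum_yI_{(y+e,j)}(F_y)\le2N(t)\,\Pb^*(M_j\ge|e|).
\]
If $|z-y|>L$, then $|z-(y+e)|>L-|e|$. Let $K$ be a large constant, so
that in particular $1/K\ell\le\mu/8$. Equations (\ref{osss}) and
(\ref{reveal}) give
\[
\sum_{|z-y|>L}\Cov(F_z,F_y)\le2N(t)\,T^Ce^{-L/K\ell}
\sum_je^{-c_1j}\sum_e e^{|e|/K\ell}\,\Pb^*(M_j\ge|e|).
\]
Split the inner sum at $|e|=Cj\ell$. By Eq.~(\ref{M}) it is at most
$C(j\ell)^De^{Cj/K}$, with $C$ independent of $K$. Choose $K$ so that
$C/K\le c_1/2$. The sum over $j$ is then at most $C\ell^D$.

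It remains to add the products of the means. One of $y,z$ lies farther
than $L/2$ from the origin, so Eq.~(\ref{weight}) gives
$\sum_{|z-y|>L}\Eb F_z\,\Eb F_y\le2N(t)e^{-\mu L/2}$. Dividing the
total by $N(t)$ proves Eq.~(\ref{far}). \hfill$\Box$

\subsection{Size of the surviving population}

Let $X$ count the sites within distance $\ell^3$ of $y$ that are
reached at time $t$ by an open path starting anywhere at time $t-T$.
It bounds the population in this cube. Its analog in the frozen model
$\Pb_{2\varepsilon}$ has mean at most
$C\ell^{3D}N_{2\varepsilon}(T)\le1$, by Eq.~(\ref{frozen}). The
one-window domination and Eq.~(\ref{tail}) give
$\Pb(X\ge k)\le Ce^{-\beta k}$ for fixed $y$. Then, by Lemma 3,
\[
\Pb^*(X\ge k)\le T^Ce^{-\beta k/4}.
\]
By Lemma 4, the mean number of individuals outside this cube under
$\Pb^*$ is at most $e^{-c\ell^2}$. Consequently $\Eb^*n(t)\le C\ell$
and $\Pb^*(n(t)>C\ell)\le1/T$. The Cauchy--Schwarz inequality gives
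\[
N(t)^2\le S(t)\,\Eb\, n(t)^2=S(t)N(t)\,\Eb^*n(t),
\]
which is the upper bound in Eq.~(\ref{main2}).

It follows that the probability of any event, conditioned on survival,
is at most $C\ell$ times its $\Pb^*$ probability. This proves the
conditional upper bound on $n(t)$. Lemma 4 with $L=C\ell^2$ proves the
bound on the diameter in the same way.

For the lower bound, put $t'=t-T$. Let $\mathcal B$ be the event that
$\xi_{t'}$ has diameter above $2\ell^3$, or that one of its individuals
has a descendant at distance above $\ell^3$ during the last window. We
use Lemma 4 at time $t'$ for the first possibility, and Lemma 3 with
(F) for the second:
\[
\Pb(\mathcal B)\le N(t')\,T^Ce^{-c\ell^2}
+\|\Psi_{m-1}\|_2\,\Pb_\varepsilon(\rho>\ell^3)^{1/2}
\le N(t')\,e^{-c\ell^2}.
\]
For $m=1$ the first possibility does not occur. Outside $\mathcal B$,
a process that is alive at time $t'$ coincides in the last window with
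the one confined to the cube of radius $3\ell^3$ around the
lexicographically first site of $\xi_{t'}$. Apply Lemma 2 to this
confined process, conditionally on the state at time $t'$. Its survival
implies that of the true process, so
\[
\Pb(0<n(t)\le c\ell)\le CT^{-1/4}S(t)
+[\exp(-T^{1/10})+e^{-c\ell^2}]\,N(t').
\]
Since $N(t')\le T^CN(t)\le C\ell\,T^CS(t)$, the right side is at most
$T^{-1/5}S(t)$. This proves the conditional lower bound on $n(t)$, and
with it the lower bound in Eq.~(\ref{main2}).

Finally, any $n\ge2$ distinct sites satisfy
$\sum|x|^2\ge cn^{1+2/D}$. Hence
$R^2\ge cS\ell^{1+2/D}/N\ge c\ell^{2/D}$, and Theorem 1 is proved.
\hfill$\Box$

\section{CONCLUSIONS AND SUMMARY}

We have connected the two subcritical regimes observed in
Ref.~\cite{sgo}. For $t\ll1/f$ the survival probability lies between
two power laws, and the surviving population is of order $\ln t$. For
$t\gg1/f$ the decay is exponential with a rate of order $f\ln(1/f)$,
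and the population stays of order $\ln(1/f)$ at all later times. In
particular, a population satisfying (F) cannot be rescued by
sufficiently slow changes of its habitat.

Noest's picture \cite{n88} gives a heuristic reading of these results.
A favorable region of $V$ sites loses its population at a rate
$e^{-aV}$, while redrawings damage it at a rate proportional to $fV$.
The sum of the two is smallest for $V$ of order $\ln(1/f)$. The
theorems show that no other strategy changes the order of the decay
rate or of the population. This includes migration between regions and
the use of several distant patches.

For a frozen background, Eq.~(\ref{main3}) gives $R^2(t)\le C\ln^2t$.
Wherever (F) holds, the power law fitted to $R^2(t)$ in
Ref.~\cite{sgo} can therefore only be a transient.

Some questions are not settled here. We have not shown that (F) extends
up to the critical point, or that it holds at the particular densities
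simulated in Ref.~\cite{sgo}. Nothing is proved about the universality
class of the transition itself. The bounds on $R^2(t)$ establish
localization on a frozen background, but they do not decide whether the
patch is compact or ramified. Finally, we have not proved that the
ratio $\gamma(f)/[f\ln(1/f)]$ converges as $f\to0$.

\begin{thebibliography}{99}
\bibitem{h74} T. E. Harris, Ann. Probab. {\bf 2}, 969 (1974).
\bibitem{bg} C. Bezuidenhout and G. Grimmett, Ann. Probab. {\bf 19},
984 (1991).
\bibitem{n88} A. J. Noest, Phys. Rev. Lett. {\bf 57}, 90 (1986);
Phys. Rev. B {\bf 38}, 2715 (1988).
\bibitem{g69} R. B. Griffiths, Phys. Rev. Lett. {\bf 23}, 17 (1969).
\bibitem{md96} A. G. Moreira and R. Dickman, Phys. Rev. E {\bf 54},
R3090 (1996).
\bibitem{vfm} T. Vojta, A. Farquhar, and J. Mast, Phys. Rev. E
{\bf 79}, 011111 (2009).
\bibitem{bds} M. Bramson, R. Durrett, and R. H. Schonmann, Ann.
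Probab. {\bf 19}, 960 (1991).
\bibitem{k94} A. Klein, Ann. Probab. {\bf 22}, 1227 (1994).
\bibitem{d24} R. Durrett, arXiv:2403.18592.
\bibitem{sgo} G. Szab\'o, H. Gergely, and B. Oborny, Phys. Rev. E
{\bf 65}, 066111 (2002).
\bibitem{b07} E. I. Broman, Ann. Probab. {\bf 35}, 2263 (2007).
\bibitem{sw} J. E. Steif and M. Warfheimer, arXiv:0711.1258.
\bibitem{r08} D. Remenik, Ann. Appl. Probab. {\bf 18}, 2392 (2008).
\bibitem{ss} M. Seiler and A. Sturm, arXiv:2203.16270.
\bibitem{bhr} J. Blath, F. Hermann, and M. Reitmeier,
arXiv:2205.07275.
\bibitem{lr} A. Linker and D. Remenik, Electron. J. Probab. {\bf 25}
(2020).
\bibitem{huvv} M. Hil\'ario, D. Ungaretti, D. Valesin, and M. E.
Vares, Electron. J. Probab. {\bf 27} (2022).
\bibitem{dm26} A. Deshayes and R. Marchand, arXiv:2602.19794.
\bibitem{gr} L. Gross, Amer. J. Math. {\bf 97}, 1061 (1975).
\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab.
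{\bf 6}, 695 (1996).
\bibitem{osss} R. O'Donnell, M. Saks, O. Schramm, and R. Servedio, in
{\it Proceedings of the 46th IEEE Symposium on Foundations of Computer
Science} (2005), p.~31.
\bibitem{drt} H. Duminil-Copin, A. Raoufi, and V. Tassion, Ann. Math.
{\bf 189}, 75 (2019).
\bibitem{hu} T. Hutchcroft, arXiv:1901.10363.
\bibitem{ds88} R. Durrett and R. H. Schonmann, Ann. Probab. {\bf 16},
1570 (1988).
\bibitem{mo} T. S. Mountford, Canad. Math. Bull. {\bf 36}, 216 (1993);
J. Stat. Phys. {\bf 96}, 1331 (1999).
\bibitem{li} T. M. Liggett, {\it Interacting Particle Systems}
(Springer, New York, 1985).
\bibitem{lp} G. Last and M. Penrose, {\it Lectures on the Poisson
Process} (Cambridge University Press, 2017).
\bibitem{l95} T. M. Liggett, Ann. Probab. {\bf 23}, 697 (1995).
\bibitem{ab} M. V. Menshikov, Soviet Math. Dokl. {\bf 33}, 856 (1986);
M. Aizenman and D. J. Barsky, Commun. Math. Phys. {\bf 108}, 489
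(1987).
\bibitem{bnns} S. Bhamidi, D. Nam, O. Nguyen, and A. Sly, Ann. Probab.
{\bf 49}, 244 (2021).
\bibitem{grs} F. Guerra, L. Rosen, and B. Simon, Ann. Math. {\bf 101},
111 (1975).
\end{thebibliography}

\end{document}
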